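# Quantum super-resolution and hypothesis testing with a drifting phase

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-mode interferometer can detect a faint companion to a bright source, and measure the separation of a binary, at the quantum limit. It does so by holding the light on a dark fringe, which requires a stable phase. Here we solve both tasks for an unknown phase that diffuses with variance $\kappa\ll1$ between photons. We show that (1) the leading-order quantum limits have closed forms, valid for any brightness ratio and any ratio of signal to drift, (2) interfering successive photons in pairs reaches at least half of each limit with no phase reference, and (3) no receiver that measures photons one at a time can come close for weak signals, whatever feedback it uses. For the weakest signals, joint measurements improve the error exponent and the Fisher information by an unbounded factor of order $\kappa^{-1/2}$. For equally bright sources they keep full precision down to separations of order $\kappa^{1/2}$ fringes, where the best fringe tracker stops at $\kappa^{1/4}$.

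## I. Introduction

Diffraction limits direct imaging more severely than it limits the information in the collected light. A suitable measurement estimates the separation of two equally bright sources with a precision that survives as they merge [1]. It also detects a companion of relative intensity $\epsilon$ with an error exponent proportional to $\epsilon$, where direct imaging gives $\epsilon^2$ [2]. Zanforlin *et al.* [3] showed that one two-mode interferometer performs both tasks. For baseline $d$, wavenumber $k$ and angular separation $\theta$, it attains the relative entropy and quantum Fisher information (QFI)

$$
D\approx \frac{\epsilon k^2d^2\theta^2}{4}\quad(\epsilon\ll1),\qquad I_\theta=\frac{k^2d^2}{4}\quad(\epsilon=\tfrac12). \tag{1}
$$

Equation (1) assumes a fixed, known phase. Their experiment used reference laser pulses and feedback to provide one, and they noted that a stellar interferometer would need a different stabilisation method.

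An alignment that is unknown but constant is well understood. It can be learned adaptively [4,5], or bypassed by two-photon interference [6] or collective measurements [7]. The purity of a fixed qubit can even be estimated optimally, in the many-copy limit, without joint measurements [8].

Drift is harder, because photon noise leaves a permanent tracking error [9]. This error limits the contrast of coronagraphs [10] and restores Rayleigh's curse for adaptive mode sorting [11]. Those results concern particular receivers. Joint measurements on stored photons have recently been shown to give gains that grow with the number of modes or telescopes [12–14]. The closest work, by Liu *et al.* [14], treats phases that are constant within a coherence window and shows that photon pairs retain the visibility amplitude. For closure phases it proves a constant-factor gain with three telescopes, and a growing gain for large arrays.

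In this paper we find the quantum limits that replace Eq. (1) under continuous drift, and measurements that attain them. We then prove that joint measurements have an unbounded advantage with only two collectors. To our knowledge both results are new. The work is entirely theoretical.

## II. The Model

As in Ref. [3], each photon is shared between collectors $d_1$ and $d_2$, and a point source produces the state $|\phi\rangle=(|d_1\rangle+e^{i\phi}|d_2\rangle)/\sqrt2$. Under $H_0$ there is one source. Under $H_1$ there are two, with weights $1-\epsilon$ and $\epsilon$. In both cases the photon has a state of the form

$$
\rho_q(\phi)=(1-q)|\phi\rangle\langle\phi|+q|\phi+\pi\rangle\langle\phi+\pi| , \tag{2}
$$

with fringe phase $\phi$ and visibility $V=1-2q$. For a known instrumental visibility $\nu$, the two hypotheses correspond to

$$
q_0=\frac{1-\nu}{2},\qquad q_1=\frac{1-\nu\sqrt{1-4\epsilon(1-\epsilon)\sin^2(kd\theta/2)}}{2}. \tag{3}
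$$

We write $\Delta=q_1-q_0>0$. For $\nu=1$ and $kd\theta\ll1$, we have $q_1\approx\epsilon(1-\epsilon)k^2d^2\theta^2/4$.

Photon $j$ arrives at time $t_j=j-\tfrac12$. The source position is unknown, so we take $\phi(0)$ to be uniform under both hypotheses. The phase then performs Brownian motion with known variance $\kappa$ per unit time. Thus $1/\kappa$ is the number of photons collected while it wanders by one radian. The state of $n$ photons is

$$
R_q=\mathbb E_\phi\bigotimes_{j=1}^n\rho_q(\phi(t_j)). \tag{4}
$$

This is not a product state, so the single-copy formulas behind Eq. (1) do not apply.

Let $\alpha_n$ and $\beta_n$ be the probabilities of a false alarm and a missed companion. The error exponent $D$ of a class of receivers is the supremum of $\limsup_n(-n^{-1}\ln\beta_n)$ over its tests with $\alpha_n\to0$. For estimation we use the Fisher information $I_q$ per photon as $n\to\infty$, for $q>0$. When $\epsilon$ is known, $I_\theta=(\partial_\theta q_1)^2I_q$.

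## III. Measurement set-up

A *photon-by-photon receiver* measures each photon as it arrives. Each measurement is arbitrary, has finitely many outcomes, and may depend on all earlier outcomes. We also allow a reference pulse at each integer time, measured separately in the same way. Its state is a smooth periodic function of $\phi$, independent of $q$, with QFI at most $r$ for $\phi$. Setting $r=0$ removes the reference. This class contains the interferometer of Ref. [3] with any feedback law.

The following three receivers use no reference and no feedback. They require photons to be heralded and stored without revealing the collector, as proposed in Ref. [15].

The *pair receiver* synchronises two successive photons and mixes their two time bins on a 50:50 beam splitter at each collector. It records a coincidence when the photons leave by opposite ports, regardless of collector. This Hong–Ou–Mandel measurement [6,16] projects onto the singlet. At phases $\phi$ and $\phi'$, a coincidence has probability

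$$
p=\tfrac14\left[1-V^2\cos(\phi-\phi')\right]. \tag{5}
$$

The *Fourier receiver* sends $m$ successive photons, with $m$ even, through an $m$-port discrete Fourier transform at each collector. It records the sum of their output port numbers modulo $m$ (compare Ref. [17]). The Fourier transform diagonalises the cyclic shift of the ports, so this measures the cyclic permutation of the $m$ collector qubits. For $m=2$ it is the pair receiver.

The *cosine receiver* is a joint measurement of $m$ stored qubits. Let $|j\rangle$ denote the state with spin $j$ down and all others up, and define

$$
|v_l\rangle=\sqrt{\frac2m}\sum_{j=1}^m\cos\frac{\pi l(j-1/2)}{m}\,|j\rangle,\qquad l=1,\dots,m-1. \tag{6}
$$

These vectors are orthonormal and their coefficients sum to zero. They are therefore highest-weight vectors of orthogonal multiplets of total spin $m/2-1$. Outcome $l$ projects onto the $l$th multiplet, and outcome $0$ onto the remainder.

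All three measurements ignore a phase common to the block. They sort the remaining fluctuations by frequency: drift is concentrated at low frequencies, while a companion contributes equally at all of them. The same principle underlies spectral photon counting in noise spectroscopy [18].

## IV. Results

All derivations are in the Supplemental Materials. We write $A\simeq B$ if $A/B\to1$ as $\kappa+q_1\to0$ (or $\kappa+q\to0$ for estimation), uniformly in the ratios of these parameters and in $q_0<q_1$.

**Quantum limits.** Optimising over all measurements on the state (4) gives

$$
I_q\simeq f_\kappa(q)\equiv\frac1q\left(1-\frac{1}{\sqrt{1+16q/\kappa}}\right),\qquad
D\simeq\int_{q_0}^{q_1}(q-q_0)f_\kappa(q)\,dq. \tag{7}
$$

The cosine receiver attains at least a fraction $1-4/m-o(1)$ of both. For $\nu=1$ these limits become

$$
D\simeq\left(\sqrt{q_1+\frac{\kappa}{16}}-\sqrt{\frac{\kappa}{16}}\right)^2 \tag{8}
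$$

and, when also $kd\theta\to0$,

$$
I_\theta\simeq\epsilon(1-\epsilon)k^2d^2\left[1-\left(1+\frac{4\epsilon(1-\epsilon)k^2d^2\theta^2}{\kappa}\right)^{-1/2}\right]. \tag{9}
$$

Whenever $q_1\gg\kappa$, both parts of Eq. (1) are recovered with no knowledge of the phase.

Linear optics on the stored photons gives up little. For large $m$ the Fourier receiver attains Eq. (7) with $\kappa$ replaced by $2\kappa$, which is optimal for $q\gg\kappa$. The pair receiver gives

$$
I_q\simeq\frac{1}{2(q+\kappa/8)}\ge\frac12f_\kappa(q), \tag{10}
$$

and likewise at least half of the optimal exponent.

**Photon-by-photon limits.** For every $n$, $\kappa>0$ and $0<q<1/2$, the complete record of any photon-by-photon receiver has Fisher information per photon

$$
I_q\le8\sqrt{\frac{2+r}{\kappa}}. \tag{11}
$$

Any such test with $\alpha_n+\beta_n\le1/2$ needs

$$
n\ge\frac{1}{8\Delta^2}\sqrt{\frac{\kappa}{2+r}}. \tag{12}
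$$

If $\kappa\to0$ with $\Delta\ln(1/\kappa)=o(\sqrt\kappa)$, its exponent obeys

$$
D\le\left[4+o(1)\right]\Delta^2\sqrt{\frac{2+r}{\kappa}}. \tag{13}
$$

For fixed $r$, small $\kappa$ and $q,q_1\le\sqrt\kappa$, a simple fringe tracker matches Eqs. (11) and (13) up to constant factors.

For $\nu=1$, Eq. (13) is quadratic in $\epsilon$. Drift thus returns every photon-by-photon receiver to the scaling of direct imaging at $q_1\sim\sqrt\kappa$, up to a logarithm. The pair receiver keeps the linear scaling down to $q_1\sim\kappa$. The table compares the cases for $\nu=1$ and $r=0$.

| | Photon by photon | Pair receiver | Quantum limit |
|---|---|---|---|
| $D$ for $q_1\ll\kappa$ | at most $4\sqrt2\,q_1^2/\sqrt\kappa$ | $2q_1^2/\kappa$ | $4q_1^2/\kappa$ |
| $I_q$ for $q\ll\kappa$ | at most $8\sqrt2/\sqrt\kappa$ | $4/\kappa$ | $8/\kappa$ |
| Smallest $kd\theta$ with $I_\theta\sim k^2d^2$, for $\epsilon=\frac12$ | $\sim\kappa^{1/4}$ | $\sim\kappa^{1/2}$ | $\sim\kappa^{1/2}$ |

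A reference can close this gap only if $r$ is at least of order $1/\kappa$. For laser pulses, that means of order $1/\kappa$ reference photons for every signal photon.

**Finite samples and other drifts.** Let $\nu=1$ and $n$ be even, and let the pair receiver declare $H_1$ at the first coincidence. For any phase process with mean-square step at most $\kappa$,

$$
\alpha_n\le\frac{n\kappa}{16},\qquad \beta_n\le e^{-nq_1(1-q_1)/2}. \tag{14}
$$

For example, at $q_1=\kappa=10^{-8}$ this test reaches $\alpha_n+\beta_n<0.4$ with $4\times10^8$ photons. By Eq. (12), a photon-by-photon receiver without a reference needs more than $8\times10^{10}$.

For fractional Brownian drift with $\mathbb E[\phi(t)-\phi(0)]^2=\kappa|t|^{2H}$ and $r=0$, the bound (11) becomes $I_q=O(\kappa^{-1/(2H+1)})$. Detection with $n=O(1/q_1)$ photons, the rate available without drift, then requires $q_1\gtrsim\kappa^{1/(2H+1)}$. For Kolmogorov statistics, $H=5/6$, this threshold is $\kappa^{3/8}$. By Eq. (14), the pair receiver still needs only $q_1\gtrsim\kappa$.

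## V. Conclusions

We have extended the quantum limits for discrimination and separation estimation with two collectors to an unknown, drifting phase. A single measurement again serves both tasks, but for weak signals it must act jointly on successive photons. A tracker needs about $\kappa^{-1/2}$ photons to locate the fringe, and so leaks a fraction of order $\sqrt\kappa$ of the starlight. Pair interference compares neighbouring photons directly and leaks only $\kappa/8$.

The gain requires heralded storage and a high visibility, $1-\nu\ll\sqrt\kappa$, including any memory dephasing. Our quantum limits are leading-order results for equally spaced photons, and the best constant for photon-by-photon receivers remains open. Future work could treat larger arrays, and references that are measured jointly with the signal.

# Supplemental Materials

## A. The state of a block of photons

Fix $m$ and a real $m\times m$ covariance matrix $C$. Let $\sigma_q=\mathbb E\bigotimes_{j=1}^m\rho_q(\phi_j)$, where the phases are centred Gaussian variables with covariance $\kappa C$. Put $\eta_q=\kappa+q$. In Sections A–C, $\eta_q$ is small and constants may depend on $m$ and $C$ only.

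Up to a global phase, $|\phi\rangle=\cos(\phi/2)|{\uparrow}\rangle+\sin(\phi/2)|{\downarrow}\rangle$ in a suitable basis. Label the product basis by the set $S$ of down spins. Let $N$ count the down spins, and let $J$ be the isometry from $\mathbb C^m$ onto the subspace $N=1$.

A visibility $V$ is equivalent to an extra independent Gaussian phase of variance $w=-2\ln V=4q+O(q^2)$ on each photon. Hence

$$
(\sigma_q)_{SS'}=\mathbb E[F_SF_{S'}],\qquad F_S(x)=\prod_{j\in S}\sin\frac{x_j}2\prod_{j\notin S}\cos\frac{x_j}2,
$$

where $x$ is centred Gaussian with covariance $\Sigma=\kappa C+w\mathbb 1$. The heat equation gives $(\partial_q\sigma_q)_{SS'}=(2/V)\,\mathbb E[\nabla^2(F_SF_{S'})]$.

Let $h=(|S|+|S'|)/2$. By the symmetry $x\to-x$, both entries vanish unless $h$ is an integer. The function $F_SF_{S'}$ has bounded derivatives and vanishes to order $2h$ at the origin, so

$$
(\sigma_q)_{SS'}=O(\eta_q^h),\qquad(\partial_q\sigma_q)_{SS'}=O\big(\eta_q^{\max(h-1,0)}\big). \tag{S1}
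$$

Since $F_{\{i\}}F_{\{j\}}=x_ix_j/4+O(|x|^4)$, we also have

$$
J^\dagger\sigma_qJ=\frac{\kappa C}{4}+q\mathbb 1+O(\eta_q^2),\qquad J^\dagger(\partial_q\sigma_q)J=\mathbb 1+O(\eta_q). \tag{S2}
$$

If $C$ is positive definite, there is in addition a constant $c>0$ such that

$$
\sigma_q\ge c\,\eta_q^N. \tag{S3}
$$

To see this, note that $\eta_q^{-N/2}\sigma_q\eta_q^{-N/2}$ differs by $O(\eta_q)$ from the Gram matrix of the monomials $\prod_{j\in S}(\xi_j/2)$, where $\xi$ is Gaussian with covariance $\Sigma/\eta_q$. This covariance stays in a compact set of positive definite matrices. The monomials are linearly independent, so the Gram matrix is uniformly positive definite.

We will use the Kubo–Mori metric [19]. For $\rho>0$ with eigenvalues $p_a$ and Hermitian $X$, it is

$$
G_\rho(X)=\int_0^\infty\mathrm{Tr}\big[X(\rho+s)^{-1}X(\rho+s)^{-1}\big]ds=\sum_{a,b}|X_{ab}|^2\frac{\ln p_a-\ln p_b}{p_a-p_b}.
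$$

The integral shows that $G_\rho$ decreases when $\rho$ increases. The logarithmic mean lies between the harmonic and arithmetic means, so the sum shows that $G_\rho(X)\le\mathrm{Tr}[X\rho^{-1}X]$ and that $G_\rho(\partial_q\rho)$ bounds the QFI from above. Taylor's formula for $\mathrm{Tr}\,\rho\ln\rho$ along a line gives

$$
D(\sigma\|\sigma')=\int_0^1t\,G_{(1-t)\sigma+t\sigma'}(\sigma'-\sigma)\,dt. \tag{S4}
$$

## B. Statistics of the joint receivers

The projectors of all three receivers commute with $U^{\otimes m}$ for every qubit unitary $U$. The outcome probabilities in a block therefore depend only on the phase increments inside it, and different blocks give independent, identically distributed outcomes. By the classical Stein lemma, the exponent is the relative entropy of one block divided by $m$. The Fisher information is likewise additive.

We may set $\phi_1=0$ and use Section A with the covariance $C$ of a random walk. For any vector $v$ whose entries sum to zero, summation by parts gives

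$$
v^\dagger Cv=\sum_{i=1}^{m-1}\Big|\sum_{j\le i}v(j)\Big|^2 .
$$

Define $a(\omega)=\kappa/[16\sin^2(\omega/2)]$.

- For the cosine vectors (6), with $\omega=\pi l/m$, the partial sums are $\sqrt{2/m}\,\sin(\omega i)/[2\sin(\omega/2)]$. Thus $\kappa v^\dagger Cv/4=a(\pi l/m)$.
- For the Fourier vectors $v(j)=e^{\mathrm i\omega j}/\sqrt m$, with $\omega=2\pi l/m$, the partial sums have modulus $|\sin(\omega i/2)|/[\sqrt m\sin(\omega/2)]$. Thus $\kappa v^\dagger Cv/4=2a(2\pi l/m)$.

Call this value $a_l$ in either case. For $l\ge1$, the projector for outcome $l$ commutes with $N$, vanishes on $N=0$, and projects onto the corresponding vector $v$ within $N=1$. By Eqs. (S1) and (S2), its probability satisfies

$$
p_l=a_l+q+O(\eta_q^2)=(a_l+q)[1+O(\eta_q)],\qquad \partial_qp_l=1+O(\eta_q),
$$

where we used $a_l\ge\kappa/16$. Outcome $0$ has probability near one and contributes a relative correction $O(\eta_q)$. Using Eq. (S4) for commuting states, we obtain

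$$
I_q\simeq\frac1m\sum_{l=1}^{m-1}\frac1{a_l+q},\qquad D\simeq\int_{q_0}^{q_1}\frac{q-q_0}{m}\sum_{l=1}^{m-1}\frac{1}{a_l+q}\,dq. \tag{S5}
$$

Let $y(\omega)=1/[a(\omega)+q]$. Its mean over $[0,\pi]$ is $f_\kappa(q)$, because the mean of $1/[1+z\sin^2(\omega/2)]$ is $(1+z)^{-1/2}$. The function $y$ is nondecreasing and $y(\pi/2)\ge y(\pi)/2$, so $y(\pi)\le4f_\kappa$. Comparing sums with integrals gives

$$
\Big(1-\frac4m\Big)f_\kappa\le\frac1m\sum_{l=1}^{m-1}y\Big(\frac{\pi l}m\Big)\le\frac1m\sum_{l=1}^{m}y\Big(\frac{\pi l}m\Big)\le\Big(1+\frac4m\Big)f_\kappa. \tag{S6}
$$

This proves the claim for the cosine receiver. For the Fourier receiver, pair $l$ with $m-l$ and apply Eq. (S6) with $m/2$ in place of $m$. The first sum in Eq. (S5) is then at least $(1-8/m)f_{2\kappa}$.

For $m=2$ we have $a_1=\kappa/8$. With $s=\sqrt{1+16q/\kappa}\ge1$,

$$
\frac1{q+\kappa/8}=\frac{16}{\kappa(s^2+1)}\ge\frac{16}{\kappa s(s+1)}=f_\kappa(q).
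$$

This proves Eq. (10), and integration gives the statement about the exponent.

## C. Upper bound for arbitrary measurements

The Brownian path is the sum of its linear interpolation through the times $0,m,2m,\dots$ and independent Brownian bridges between those times. Let $\sigma_q$ be the block state for one bridge. Then $R_q$ is obtained from $\lceil n/m\rceil$ copies of $\sigma_q$ by applying random phase shifts that do not depend on $q$, and discarding surplus photons.

By data processing, every test obeys

$$
(1-\alpha_n)\ln(1/\beta_n)\le D(R_{q_0}\|R_{q_1})+\ln2. \tag{S7}
$$

Monotonicity and additivity therefore give $D\le D(\sigma_{q_0}\|\sigma_{q_1})/m$ and $I_q\le G_{\sigma_q}(\partial_q\sigma_q)/m$.

For a bridge sampled at the times $j-\frac12$, the quadratic form of $C^{-1}$ is $2x_1^2+\sum_j(x_{j+1}-x_j)^2+2x_m^2$. Its eigenvectors are $\sin[\pi l(j-\frac12)/m]$, with eigenvalues $4\sin^2(\pi l/2m)$ for $l=1,\dots,m$. Hence $C>0$, and $\kappa C/4$ has eigenvalues $a(\pi l/m)$.

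It remains to show that the subspace $N=1$ carries all the information at leading order. For $0<t\le1$, put

$$
\eta=\eta_{q_1},\quad q_t=q_0+t\Delta,\quad\rho=(1-t)\sigma_{q_0}+t\sigma_{q_1},\quad X=\frac{\sigma_{q_1}-\sigma_{q_0}}{\Delta},\quad K=\rho J(J^\dagger\rho J)^{-1}.
$$

We split $X=KK^\dagger+Y$ and bound the two parts separately.

*Main term.* By Eq. (S2), $J^\dagger\rho J=\kappa C/4+q_t\mathbb 1+O(\eta\,\eta_{q_t})$, whose inverse is $O(1/\eta_{q_t})$. By Eq. (S1), the entry $\rho_{S,\{j\}}$ is $O(\eta_{q_t}\eta^{(|S|-1)/2})$ for odd $|S|$, and zero for even $|S|$. Thus $K_{S,j}=O(\eta^{(|S|-1)/2})$ for odd $|S|$ and vanishes otherwise. Since $J^\dagger K=\mathbb 1$, we get $\|K\|^2=1+O(\eta^2)$. Using $K^\dagger\rho^{-1}K=(J^\dagger\rho J)^{-1}$,

$$
G_\rho(KK^\dagger)\le\|K\|^2\,\mathrm{Tr}(J^\dagger\rho J)^{-1}=[1+O(\eta)]\,T(q_t),\qquad T(q)\equiv\sum_{l=1}^m\frac1{a(\pi l/m)+q}.
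$$

*Remainder.* By Eq. (S3), $\rho\ge ct\,\eta^N$. Therefore

$$
G_\rho(Y)\le\frac{G_{\eta^N}(Y)}{ct}=O\Big(\frac{\ln(1/\eta)}{t}\Big)\sum_{S,S'}\frac{|Y_{SS'}|^2}{\eta^{\min(|S|,|S'|)}} .
$$

The entry with $S=S'=\emptyset$ is $O(1)$. Entries with $|S|=|S'|=1$ are $O(\eta)$, by Eq. (S2) and $J^\dagger K=\mathbb 1$. Every other nonzero entry has $\max(|S|,|S'|)\ge2$ and is $O(\eta^{h-1})$, so its term in the sum is $O(\eta^{\max(|S|,|S'|)-2})$. The sum is thus $O(1)$.

For any $z>0$, we have $G_\rho(X)\le(1+z)G_\rho(KK^\dagger)+(1+1/z)G_\rho(Y)$. Taking $z=\sqrt\eta$ gives

$$
t\,G_\rho(X)\le[1+O(\sqrt\eta)]\,t\,T(q_t)+O\big(\eta^{-1/2}\ln(1/\eta)\big).
$$

Since $T(q_t)\ge1/\eta$, the last term is negligible after integration over $t$. Equation (S4) then yields, uniformly,

$$
D(\sigma_{q_0}\|\sigma_{q_1})\le[1+o(1)]\int_{q_0}^{q_1}(q-q_0)T(q)\,dq .
$$

The same argument with $t=1$, $\rho=\sigma_q$ and $X=\partial_q\sigma_q$ bounds the QFI of a block by $[1+o(1)]T(q)$. By Eq. (S6), $T/m\le(1+4/m)f_\kappa$. We combine this with Section B, let $\eta\to0$, and then let $m\to\infty$. This proves Eq. (7).

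## D. Upper bound for photon-by-photon receivers

### 1. Fisher information

A loss of visibility acts as a second derivative in the phase. We use integration by parts to replace this by products of first derivatives, whose variance is limited by shot noise.

Index all measurements, signal and reference, by $i$ in time order. Given the path, a record $\mu$ has probability $P=\prod_ie_i(\phi(t_i))$, where the function $e_i$ depends on the outcomes up to and including $i$. Let $u_i=e_i'/e_i$. Where $e_i=0$ we also have $e_i'=0$, and we set $u_i=0$.

For a signal photon, every measurement operator gives $e=c[1+Vs\cos(\phi-\gamma)]$ with $c>0$ and $0\le s\le1$. Completeness implies $\sum c=1$ and $\sum cs\cos(\phi-\gamma)=0$, where the sums run over outcomes. Hence

$$
\partial_qe=\frac2Ve'',\qquad\sum\frac{e'^2}{e}\le V^2\sum c\,[1-Vs\cos(\phi-\gamma)]=V^2,
$$

where we used $s^2\sin^2x\le1-V^2s^2\cos^2x$. Conditional on the whole path and on all earlier outcomes, $u_i$ therefore has mean zero. Its variance is at most $V^2$ for a signal photon and at most $r$ for a reference pulse.

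The Gaussian integration-by-parts formula [20] states that, for a smooth periodic function $A$ of the phases and any $g$ with square-integrable derivative,

$$
\mathbb E_\phi\Big[\sum_ig(t_i)\,\partial_iA\Big]=\mathbb E_\phi[AB_g],\qquad B_g=\frac1\kappa\int g'\,d\phi,\qquad\mathbb EB_g^2=\frac1\kappa\int g'^2dt. \tag{S8}
$$

The constant part of $g$ contributes nothing, because $\phi(0)$ is uniform.

For each signal photon $j$, choose a function $g_j$ with $g_j(t_j)=1$, and apply Eq. (S8) to $A=\partial_jP$. Summing over $j$ gives

$$
\partial_q\Pr(\mu)=\frac2V\sum_j\mathbb E_\phi[\partial_j^2P]=\frac2V\,\mathbb E_\phi[PZ],\qquad Z=\sum_ju_j\Big(B_{g_j}-\sum_{i\ne j}g_j(t_i)u_i\Big).
$$

The score is thus $(2/V)\mathbb E[Z|\mu]$, and the total Fisher information $\mathcal I$ is at most $(4/V^2)\mathbb EZ^2$.

Group each product $u_iu_j$ with its later factor, so that $Z=\sum_iu_iZ_i$. Each $Z_i$ depends only on the path and earlier outcomes, so these terms are orthogonal. For the same reason, the terms within each $Z_i$ are orthogonal. The conditional variance bounds then give

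$$
\mathbb EZ^2\le V^2\sum_j\mathbb EB_{g_j}^2+V^4\!\!\sum_{\text{signal }i<j}\!\![g_j(t_i)+g_i(t_j)]^2+V^2r\sum_j\sum_{\text{ref }i}g_j(t_i)^2 .
$$

Using $(x+x')^2\le2x^2+2x'^2$ and $V\le1$, we arrive at

$$
\mathcal I\le4\sum_j\Big[\mathbb EB_{g_j}^2+2\!\!\sum_{\text{signal }i\ne j}\!\!g_j(t_i)^2+r\sum_{\text{ref }i}g_j(t_i)^2\Big]. \tag{S9}
$$

Take $g_j(t)=e^{-b|t-t_j|}$. Then $\int g_j'^2\le b$. The two inner sums are at most $2/(e^{2b}-1)$ and $1/\sinh b$, and both of these are at most $1/b$. Hence $\mathcal I\le4n[b/\kappa+(2+r)/b]$. The choice $b=\sqrt{(2+r)\kappa}$ proves Eq. (11).

By Cauchy–Schwarz, $\sum_\mu|\partial_q\Pr(\mu)|\le\sqrt{\mathcal I}$. Integrating over $q$ gives $1-\alpha_n-\beta_n\le\frac12\Delta\sup_q\sqrt{\mathcal I}$, which proves Eq. (12).

### 2. Error exponent

Reveal $\phi(0),\phi(m),\phi(2m),\dots$ to the receiver, which can only help it. Given these values and the earlier records, each block is a photon-by-photon measurement on a fresh Brownian bridge. The known linear phase is absorbed into the measurements.

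Equations (S8) and (S9) hold for a bridge on $[0,m]$ if each $g_j$ vanishes at both ends. We take

$$
g_j(t)=e^{-b|t-t_j|}\min\Big\{\frac t{t_j},\frac{m-t}{m-t_j}\Big\}.
$$

Both factors are at most one, so $\|g_j'\|_2\le\sqrt b+[1/t_j+1/(m-t_j)]^{1/2}$. Summing over $j$,

$$
\sum_j\|g_j'\|_2^2\le\big[\sqrt{mb}+O(\sqrt{\ln m})\big]^2 .
$$

The assumption $\Delta\ln(1/\kappa)=o(\sqrt\kappa)$ lets us choose $m$ with both $m\sqrt\kappa/\ln m\to\infty$ and $m\Delta\to0$. The Fisher information of a block is then at most $\mathcal I_m=[8+o(1)]\,m\sqrt{(2+r)/\kappa}$.

Let $P_0$ and $P_1$ be the conditional laws of the block's record under the two hypotheses. Integrating $\partial_q\sqrt{\Pr(\mu)}$ gives

$$
\sum_\mu\big(\sqrt{P_0}-\sqrt{P_1}\big)^2\le\Delta^2\mathcal I_m/4 .
$$

Since $\rho_{q_0}\le(1+2\Delta)\rho_{q_1}$, we also have $P_0/P_1\le e^{2m\Delta}$.

Now $D(P_0\|P_1)=\sum_\mu P_1\,\psi(\sqrt{P_0/P_1})$, where $\psi(s)=2s^2\ln s-s^2+1$. This function has $\psi(1)=\psi'(1)=0$, and $\psi''(s)=4+4\ln s\le4+4m\Delta$ on the relevant range. By Taylor's theorem,

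$$
D(P_0\|P_1)\le\tfrac12(1+m\Delta)\,\Delta^2\mathcal I_m .
$$

The chain rule adds these bounds over the blocks, and the classical form of Eq. (S7) gives Eq. (13).

## E. A fringe tracker with the same scaling

Let $q\le\sqrt\kappa$ and $L=\lceil\kappa^{-1/2}\rceil$. Work in blocks of $3L$ photons. Apply a fresh uniform phase offset to each block and forget it, so that the block records are independent and identically distributed.

Measure $L$ photons in each quadrature, obtaining signs with means $V\cos\phi_j$ and $V\sin\phi_j$, where $\phi_j=\phi(t_j)$. Flip each sign with probability $1/4$. Let $\bar x$ and $\bar y$ be the two sample means, and put $W=2(\bar x+\mathrm i\bar y)$ and $\hat\phi=\arg W$, with $\arg0=0$. Measure the last $L$ photons in the basis $\{|\hat\phi\rangle,|\hat\phi+\pi\rangle\}$, and let $M$ count the dark outcomes.

Photon $j$ gives a dark outcome with conditional probability $q+Vs_j$, where

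$$
s_j=\sin^2\frac{\phi_j-\hat\phi}2\le\big|W/V-e^{\mathrm i\phi_j}\big|^2 .
$$

The fourth moments of the sampling error and the drift give $\mathbb Es_j^2=O(L^{-2}+\kappa^2L^2)=O(L^{-2})$. Since $Lq=O(1)$, it follows that $\mathbb EM^2=O(1)$.

Each flipped sign has outcome probabilities of at least $1/4$. Given the path, the signs therefore carry Fisher information $O(L)$ about $q$. Cauchy–Schwarz gives $|\partial_q\mathbb Es_j|=O(L^{-1/2})$, and hence $\partial_q\mathbb EM=L[1+O(L^{-1/2})]$.

The Fisher information of a block is at least $(\partial_q\mathbb EM)^2/\mathbb EM^2\ge cL^2$ for a constant $c>0$. Similarly, for a constant $c'>0$,

$$
D(P_0\|P_1)\ge\sum_\mu\big(\sqrt{P_0}-\sqrt{P_1}\big)^2\ge\frac{(\mathbb E_1M-\mathbb E_0M)^2}{2(\mathbb E_0M^2+\mathbb E_1M^2)}\ge c'L^2\Delta^2 .
$$

Dividing by $3L$ matches Eqs. (11) and (13) up to constants.

## F. Other phase processes

Given the path, the pair outcomes are independent. For $\nu=1$, Eq. (5) is at most $(\phi-\phi')^2/8$ under $H_0$, and at least $(1-V^2)/4=q_1(1-q_1)$ under $H_1$. A union bound over the $n/2$ pairs gives the first part of Eq. (14). Multiplying the probabilities of no coincidence gives the second.

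For fractional Brownian motion with a uniform offset, integration by parts holds with $\mathbb EB_g^2$ equal to the squared Cameron–Martin norm $c_H\kappa^{-1}\int|\omega|^{2H+1}|\hat g(\omega)|^2d\omega$. The derivation of Eq. (S9) is otherwise unchanged. With $r=0$ and $g_j(t)=e^{-b^2(t-t_j)^2}$, it gives $\mathcal I/n=O(b^{2H}/\kappa+1/b)$. Choosing $b=\kappa^{1/(2H+1)}$ proves the stated bound. The argument for Eq. (12) then shows that $n$ must be at least a constant multiple of $\kappa^{1/(2H+1)}/\Delta^2$.
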